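\documentclass[12pt]{article}
\usepackage[margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{problem}{Problem}
\newcommand{\gi}{\gamma^{\infty}}

\title{The Gamma-Theta Conjecture holds for $K_5$-free graphs and fails for $K_{10}$-free graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to the Gamma-Theta Conjecture, a graph whose domination number and eternal domination number both equal $k$ can be covered by $k$ cliques. Taletskii proved this for planar graphs, while Adamczewski and Klostermeyer gave a counterexample on 243 vertices. We prove the Conjecture for graphs with no $K_5$ subgraph, for graphs with no $K_{3,3}$ subgraph, and for graphs of maximum average degree at most 6. For every $r$, there are only finitely many minimal $K_r$-free counterexamples. We also construct a $K_{10}$-free counterexample on 25 vertices, and counterexamples with $k=3$ and arbitrarily large clique covering number.
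\end{abstract}

\noindent{\small\textbf{\textit{Keywords---}} dominating set, eternal dominating set, clique cover, forbidden subgraph}

\section{Introduction}

We work with finite simple graphs. A set $D$ of vertices of a graph $G$ is \textit{dominating} if it meets the closed neighborhood of each vertex. Place a guard on each vertex of $D$, and let unoccupied vertices be attacked one at a time. An attack must be answered by moving a single guard along an edge to the attacked vertex. If the guards can answer forever, then $D$ is \textit{an eternal dominating set}. The least sizes of a dominating set and of an eternal dominating set are \textit{the domination number} $\gamma(G)$ and \textit{the eternal domination number} $\gi(G)$. We write $\alpha(G)$ and $\omega(G)$ for the independence and clique numbers, and $\theta(G)$ for \textit{the clique covering number}, which is the chromatic number of the complement of $G$.

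Burger et al.~\cite{B04} introduced eternal domination and observed that $\gamma(G)\le\alpha(G)\le\gi(G)\le\theta(G)$. \textit{The Gamma-Theta Conjecture} (see~\cite{KM15}) asserts that $\gamma(G)=\gi(G)$ implies $\gi(G)=\theta(G)$. Accordingly, \textit{a counterexample} is a graph with $\gamma=\gi<\theta$. A graph is \textit{$F$-free} if it has no subgraph, induced or not, isomorphic to $F$. The earlier results closest to ours are the following.

\begin{theorem}\label{known}
(a) The Conjecture holds for triangle-free graphs and subcubic graphs~\cite{KM15}, and for $C_4$-free graphs (see~\cite[Theorem~2]{T24}).

(b) \cite{T24} The Conjecture holds for planar graphs.

(c) \cite{AK26} The complement of the Berlekamp--van Lint--Seidel graph is a counterexample. It has 243 vertices and clique number at most 45.
\end{theorem}

Part (c), which was verified by computer, leaves two natural problems. The second is posed in~\cite{AK26}.

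\begin{problem}\label{p1}
For which $r$ does the Conjecture hold for all $K_r$-free graphs?
\end{problem}

\begin{problem}
Find smaller counterexamples.
\end{problem}

Our main result is the following.

\begin{theorem}\label{main}
Let $\gamma(G)=\gi(G)$. Then $\gi(G)=\theta(G)$ in each of these cases:

(a) $G$ is $K_5$-free;

(b) $G$ is $K_{3,3}$-free;

(c) every subgraph of $G$ has average degree at most 6.
\end{theorem}

Each part contains the planar theorem of Taletskii~\cite{T24}, and part (a) alone covers all the classes in Theorem~\ref{known}(a,b). Part (c) covers graphs of maximum degree at most 6 and graphs embeddable in the torus, the projective plane or the Klein bottle.

Call a counterexample \textit{critical} if none of its proper subgraphs is a counterexample. The next theorem makes Problem~\ref{p1} a finite question for each $r$.

\begin{theorem}\label{finite}
Every critical graph $G$ has $\alpha(G)\le\omega(G)$. Hence a critical $K_r$-free graph has fewer vertices than the Ramsey number $R(r,r)$.
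\end{theorem}

In the other direction, we prove the following.

\begin{theorem}\label{neg}
(a) There is a $K_{10}$-free counterexample on 25 vertices.

(b) For every $m$ there is a graph $G$ with $\gamma(G)=\gi(G)=3$ and $\theta(G)\ge m$.
\end{theorem}

Thus the answer to Problem~\ref{p1} is positive for $r\le5$ and negative for $r\ge10$. We do not settle the values $6\le r\le9$. Nor do we decide whether all planar graphs satisfy $\gi=\theta$, a question studied in~\cite{MMV22}.

Like~\cite{T24}, we study a minimal counterexample through the graphs left by deleting closed neighborhoods of independent sets. The new step is Lemma~\ref{reduction}, which lets us assume that every independent set of size $\gamma-1$ extends in exactly one way. Sections~\ref{s3} and~\ref{s4} classify the relevant graphs with this property, and no embedding is needed. Section~\ref{sneg} proves Theorem~\ref{neg} independently of the rest. None of the proofs uses a computer or the planar theorem.

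\section{Terminology}

\subsection{Basics}

Open and closed neighborhoods in $G$ are denoted by $N(\cdot)$ and $N[\cdot]$; a subscript indicates another graph. For $S\subseteq V(G)$ put $G_S=G\setminus N[S]$, and abbreviate $G_{\{v\}}$ to $G_v$. We write $S+x$ and $S-x$ for adding and removing an element. The graph $K_n\square K_n$ consists of the cells of an $n\times n$ grid, two cells being adjacent if they share a row or a column. Its rows and columns are its \textit{lines}. It has no induced $K_{1,3}$ or $K_4-e$.

\subsection{States and flats}

Call $G$ \textit{tight of rank $k$} if $\gamma(G)=\gi(G)=k$. \textit{A state} of such a graph is an eternal dominating set of size $k$. For every state $D$ and every $x\notin D$, there is $u\in D\cap N(x)$ such that $D-u+x$ is a state. If $J$ is independent, we call $G_J$ \textit{a flat of rank $k-|J|$}.

A tight graph is \textit{reduced} if each flat of rank 1 has exactly one vertex. In a reduced graph, each flat of rank 2 is the complement of a perfect matching. A reduced graph of rank at least 2 is \textit{rich} if all its flats of rank 2 have at least four vertices, and \textit{square} if they all have exactly four.

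\section{Preliminary results}

Throughout this section $G$ is tight of rank $k$.

\subsection{Flats}

Part (c) of the first lemma also appears in the proof of~\cite[Lemma~13]{T24}.

\begin{lemma}\label{flats}
Let $J$ be an independent set of $G$.

(a) For every state $D$ there is a state $D'$ with $J\cup(D\setminus N[J])\subseteq D'\subseteq J\cup D$.

(b) Every maximal independent set is a state.

(c) The flat $G_J$ is tight of rank $k-|J|$.

(d) Any $s\le k$ vertices lie in a common flat of rank $s$.
\end{lemma}

\begin{proof}
(a) Attack the unoccupied vertices of $J$ in turn. Guards on $J$ and guards outside $N[J]$ cannot move.

(b) Such a set is dominating, so it has at least $k$ vertices. By (a) it is contained in a state.

(c) A dominating set of $G_J$ together with $J$ dominates $G$, so $\gamma(G_J)\ge k-|J|$. By (b) there is a state $J\cup D$ with $D\subseteq V(G_J)$. Starting from it, attacks in $G_J$ never move the guards on $J$. Hence $\gi(G_J)\le k-|J|$.

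(d) Let $|S|=s$, and let $I$ be a maximal independent set of $G_S$. Then $I\cup S$ dominates $G$, so $|I|\ge k-s$. Any $k-s$ vertices of $I$ define a suitable flat.
\end{proof}

A flat of a flat is a flat. So being reduced, rich or square passes to all flats of rank at least 2.

\subsection{Equivalent vertices}

Call $x$ and $y$ \textit{parallel}, and write $x\parallel y$, if $x=y$ or no state contains both. Put
$$L(x)=\{u:\ D\cap N[x]=\{u\}\text{ for some state }D\}.$$

\begin{lemma}\label{parallel}
(a) If $x\parallel y$ and a state $D$ contains $x$, then $D-x+y$ is a state. The relation $\parallel$ is an equivalence.

(b) If $J+x$ is independent and $|J|=k-1$, $x\notin J$, then $L(x)=\{u: J+u\text{ is a state}\}$.

(c) The set $L(x)$ is a union of parallel classes, and $x\in L(x)\subseteq N[x]$.
\end{lemma}

\begin{proof}
(a) Let $x\ne y$ and attack $y$. The new state cannot contain $x$, so it is $D-x+y$. If $x\parallel y\parallel z$ are distinct and a state contains $x$ and $z$, this replacement gives a state containing $y$ and $z$, which is impossible.

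(b) A state $J+u$ dominates $x$, so it meets $N[x]$ exactly in $u$. Conversely, let $D$ be a state with $D\cap N[x]=\{u\}$. Lemma~\ref{flats}(a) gives a state $J+u'$ with $u'\in D$. It dominates $x$, so $u'=u$.

(c) This follows from (a), (b) and Lemma~\ref{flats}(b).
\end{proof}

Call $x$ and $y$ \textit{equivalent} if $x\parallel y$ and $L(x)=L(y)$. Let $\Gamma$ be the graph on $V(G)$ in which distinct $x,y$ are adjacent if $x\in L(y)$ or $y\in L(x)$. By Lemma~\ref{parallel}(c), $\Gamma$ is a subgraph of $G$, and equivalent vertices have the same closed neighborhood in $\Gamma$.

\begin{lemma}\label{key}
If $x,y$ lie in a flat $G_J$ and $y\notin N_\Gamma[x]$, then $G_{J+x}$ contains a vertex equivalent to $y$.
\end{lemma}

\begin{proof}
If $G_J$ had rank 1, then $J+y$ would be a state, giving $y\in L(x)$. So the rank is at least 2. By Lemma~\ref{flats}(d) applied to $G_J$, we may enlarge $J$ and assume that the rank is 2. Choose $x',y'$ such that $J+x+y'$ and $J+x'+y$ are maximal independent sets.

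If $y$ and $y'$ were not parallel, then Lemma~\ref{flats}(a) would show that $J+y'+y$ is a state, again giving $y\in L(x)$. Thus $y\parallel y'$, and symmetrically $x\parallel x'$. Consequently $J+x+u$ is a state if and only if $J+x'+u$ is a state. This means $L(y')=L(y)$, so $y'$ is the required vertex.
\end{proof}

\begin{lemma}\label{reduction}
The graph $G$ has a subgraph $G^*$ that is tight of rank $k$, is reduced, and satisfies $\theta(G^*)\ge\theta(G)$.
\end{lemma}

\begin{proof}
Choose one vertex from each class of equivalent vertices, and let $G^*$ be the subgraph of $\Gamma$ they induce. A dominating set of $G^*$ dominates $\Gamma$ and hence $G$, so $\gamma(G^*)\ge k$. Replacing vertices by their classes turns cliques of $G^*$ into cliques of $G$, so $\theta(G^*)\ge\theta(G)$.

By Lemma~\ref{parallel}(a), some state of $G$ lies in $V(G^*)$. Let $D$ be any such state and let $x\in V(G^*)\setminus D$. Using Lemma~\ref{key} with $J=\emptyset$, replace each vertex of $D\setminus N_\Gamma[x]$ by an equivalent vertex of $G_x$. This gives a state. Now attack $x$. The guard that moves stands on a vertex $u$ that was not replaced, so $ux\in E(G^*)$. Undoing the replacements shows that $D-u+x$ is a state. Therefore $\gi(G^*)\le k$, and $G^*$ is tight.

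Let $\{x_1,\ldots,x_{k-1}\}$ be independent in $G^*$, and let $Y\ne\emptyset$ be the set of vertices it does not dominate in $G^*$. We construct independent sets $J_i$ of $G$, with $|J_i|=i$, such that each vertex of $Y\cup\{x_{i+1},\ldots,x_{k-1}\}$ has an equivalent vertex in $G_{J_i}$. Start with $J_0=\emptyset$. To obtain $J_{i+1}$, add to $J_i$ a vertex of $G_{J_i}$ equivalent to $x_{i+1}$; Lemma~\ref{key} preserves the property.

The vertices of $G_{J_{k-1}}$ are pairwise parallel by Lemma~\ref{flats}(a), and they have the same set $L$ by Lemma~\ref{parallel}(b). So all vertices of $Y$ are equivalent, and $|Y|=1$.
\end{proof}

\section{Properties of a critical graph}

\begin{lemma}\label{rich}
A critical graph $G$ is rich and has rank at least 3.
\end{lemma}

\begin{proof}
By Lemma~\ref{reduction}, $G$ is reduced. It is connected, since $\gamma$, $\gi$ and $\theta$ are additive over components. A reduced graph of rank $k\le2$ is $K_1$ or the complement of a perfect matching, and has $\theta=k$. So the rank of $G$ is at least 3.

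If a flat $G_I$ of rank 2 has only two vertices, they have no common neighbor $a$, since $I+a$ would dominate $G$. Suppose that such a flat exists. Then the diameter of $G$ is at least 3, so there is a path $uabw$ whose ends are at distance 3.

Take a flat $G_J$ of rank 3 containing $u,b,w$, and let $c$ be the vertex of $G_{J+u+b}$. Then $c\ne w$, because $bw\in E(G)$. The flat $G_{J+c}$ contains $u$ and $b$, which have the common neighbor $a$. Hence it contains a second nonadjacent pair $y,y'$. Both $y$ and $y'$ are adjacent to $u$, so neither lies in $N[w]$. Now the flat $G_{J+y+y'}$ of rank 1 contains both $c$ and $w$, a contradiction.
\end{proof}

\begin{lemma}\label{count}
A rich graph $G$ of rank $k$ has minimum degree at least $2k-2$. If $G$ is not square, then it has more than $k^2$ vertices and a vertex of degree at least $2k$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set and let $x,y\in I$ be distinct. The vertices of $G_{I-x-y}$ other than $x,y$ are exactly those whose neighborhood in $I$ is $\{x,y\}$. There are at least two for each pair, so every vertex of $I$ has degree at least $2(k-1)$, and $|V(G)|\ge k+2\binom k2=k^2$. Every vertex lies in some such $I$. If $G$ is not square, we can choose $I$ so that one pair contributes at least four vertices.
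\end{proof}

\section{Rich graphs of rank 3}\label{s3}

In this section $G$ is rich of rank 3, and \textit{adjacency refers to its complement $H$}. Since $\gamma(G)=3$, any two vertices have a common neighbor. Since $G$ is reduced, every edge lies in exactly one triangle. In particular, a vertex outside a triangle has at most one neighbor in it. Since $G$ is rich, the number $d(x)$ of triangles through a vertex $x$ is at least 2.

Fix a vertex $v$ for which $t=d(v)$ is maximum; $G$ is square exactly when $t=2$. Let the triangles through $v$ be $va_ia_i'$, $1\le i\le t$, and call $a_i,a_i'$ \textit{mates}. Put
$$A=N_H(v),\qquad O=V(H)\setminus N_H[v].$$
For $x\in O$ let $S(x)=N_H(x)\cap A$, and for $a\in A$ let $O_a=N_H(a)\cap O$. The following facts are immediate from the properties above.
\begin{itemize}
\item Each $S(x)$ is nonempty and contains no two mates.
\item Each $H[O_a]$ consists of $d(a)-1\ge1$ disjoint edges. We call them \textit{$a$-edges}, or \textit{marked} edges. The ends of an $a$-edge have no common neighbor other than $a$.
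\item A vertex $x\in O$ lies on $|S(x)|$ marked edges and in $d(x)-|S(x)|$ triangles of $H[O]$. An edge of $H[O]$ lies in a triangle of $H[O]$ exactly when it is not marked.
\end{itemize}

\begin{lemma}\label{nine}
If $t=2$, then $H[O]\cong C_4$ and $G\cong K_3\square K_3$.
\end{lemma}

\begin{proof}
There are exactly four marked edges. Suppose that $H[O]$ has a triangle $xyz$. Each of its vertices has one neighbor in $A$ and lies on one marked edge. Let these edges be $x\bar x$, $y\bar y$, $z\bar z$. They are disjoint and are marked by three different vertices of $A$. Let $b$ be the fourth vertex of $A$, and assume that its mate is adjacent to $z$. The common neighbor of $x$ and $b$ must be $\bar x$, and that of $y$ and $b$ must be $\bar y$. So the fourth marked edge is $\bar x\bar y$, and $O=\{x,y,z,\bar x,\bar y,\bar z\}$. As $|S(\bar z)|=1$, the vertex $\bar z$ lies in a triangle of $H[O]$. But both triangles through each of the other five vertices have already been listed, a contradiction.

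Hence $H[O]$ is 2-regular with four edges, and mates mark opposite edges of this 4-cycle. This determines $H$, and the resulting graph is the complement of $K_3\square K_3$.
\end{proof}

\begin{lemma}\label{k33}
If $t\ge3$, then $G$ contains $K_{3,3}$.
\end{lemma}

\begin{proof}
If $t\ge4$, then $G[A]$ contains $K_{4,4}$. Let $t=3$. If some $|S(x)|\le2$, we may assume $a_1,a_1',a_2\notin S(x)$. Then $\{a_1,a_1',a_2\}$ and $\{a_3,a_3',x\}$ are the sides of a $K_{3,3}$ in $G$.

Suppose that $|S(x)|=3$ for all $x\in O$. Passing along a marked edge keeps one element of $S(x)$ and replaces the other two by their mates. Attack $a_2$ from the state $\{v,a_1,a_1'\}$. The guard on $v$ cannot move, so by symmetry we may assume that $\{v,a_1,a_2\}$ is a state. From any vertex of $O$ we reach, along at most one marked edge, a vertex $x$ with $a_1,a_2\in S(x)$. It has a neighbor $y\in O$ with $a_1',a_2'\in S(y)$. The triples $\{y,a_1,a_2\}$, $\{v,a_1,y\}$ and $\{v,a_2,y\}$ have the common neighbors $x$, $a_1'$ and $a_2'$ in $H$, so none of them dominates $G$. Thus an attack on $y$ cannot be answered, a contradiction.
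\end{proof}

Let $H_{12}$ be obtained from the 9-cycle $0,1,\ldots,8$ by adding vertices $h_0,h_1,h_2$ and joining $h_i$ to each $z\not\equiv i\pmod3$. It is partitioned into the independent sets
$$Q_i=\{h_i,\,i,\,i+3,\,i+6\},\qquad i=0,1,2.$$

\begin{lemma}\label{twelve}
Let $t\ge3$. If $G$ has at most 12 vertices or is $K_5$-free, then $H[O]\cong K_{2,3}$ and $H\cong H_{12}$. In particular, $\theta(G)=3$.
\end{lemma}

\begin{proof}
\textbf{Case 1.} $|V(G)|\le12$. Then $|O|\le5$, and the marked edges form a triangle-free graph with at least $2t\ge6$ edges. By Mantel's theorem this graph is $K_{2,3}$ and $t=3$. Any further edge of $H[O]$ would form a triangle with two marked edges, so $H[O]\cong K_{2,3}$. Let its sides be $\{p,q\}$ and $\{r_1,r_2,r_3\}$. Mates mark disjoint edges $pr_i$ and $qr_{\sigma(i)}$, where $\sigma$ is a permutation without fixed points, that is, a 3-cycle. This determines $H$ up to isomorphism. The graph $H_{12}$ has this structure with $v=h_0$.

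\textbf{Case 2.} $\alpha(H)\le4$. A vertex of $O$ and a suitable vertex from each pair of mates form an independent set, so $t=3$. In the same way, any two nonadjacent vertices $x,y\in O$ must \textit{conflict}, meaning that $S(y)$ contains the mate of a vertex of $S(x)$.

We show that each $O_a$ spans only one edge. Suppose that $x\bar x$ and $y\bar y$ are two $a$-edges. The vertex $x$ conflicts with both $y$ and $\bar y$. As $S(y)\cap S(\bar y)=\{a\}$, these conflicts use different pairs of mates, neither containing $a$. Hence $|S(x)|=3$, and the same holds throughout $O_a$. The sets $S(x)$, $x\in O_a$, are distinct, since adjacent vertices share only $a$ and nonadjacent ones conflict. This proves:
\begin{itemize}
\item[$(*)$] If $|O_a|>2$, then $|O_a|=4$, the sets $S(x)$ with $x\in O_a$ are all four mate-free triples containing $a$, and two vertices of $O_a$ are adjacent exactly when their triples share only $a$.
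\end{itemize}
If, say, $|O_{a_1}|>2$, then each of $O_{a_2}$ and $O_{a_3'}$ contains two nonadjacent vertices of $O_{a_1}$, so $(*)$ applies to these sets too. Take $x$ with $S(x)=\{a_1,a_2,a_3\}$, and let $xx_1$ be its $a_1$-edge and $xx_2$ its $a_2$-edge. Then $S(x_1)=\{a_1,a_2',a_3'\}$ and $S(x_2)=\{a_1',a_2,a_3'\}$. By $(*)$ for $a_3'$, the vertices $x_1,x_2$ are adjacent. So a marked edge lies in a triangle of $H[O]$, which is impossible.

Thus there are exactly six marked edges, and $d(a)=2$ for all $a\in A$. Since $v$ was an arbitrary vertex with $d(v)=3$, no two such vertices are adjacent.

Suppose that $H[O]$ has a triangle. It contains a vertex $x$ with $d(x)=2$ and therefore $|S(x)|=1$. This vertex has three neighbors in $O$ and conflicts with only two vertices, so $|O|\le6$. At most three vertices of $O$ lie outside the triangle. They send at most three edges to it and span at most two marked edges. This leaves room for only five marked edges, a contradiction.

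So $H[O]$ is triangle-free, has six edges, and has minimum degree at least 2. It is not a 6-cycle, since opposite vertices would have no common neighbor in $H$. Hence $|O|\le5$, and Case~1 applies.
\end{proof}

\section{Rich graphs of rank at least 4}\label{s4}

\subsection{Square graphs}

\begin{lemma}\label{rook}
A square graph $G$ of rank $k\ge3$ is isomorphic to $K_k\square K_k$. In particular, $\theta(G)=k$.
\end{lemma}

\begin{proof}
We use induction on $k$, starting from Lemma~\ref{nine}. Let $n=k-1\ge3$, so that $G_u\cong K_n\square K_n$ for every vertex $u$. Fix $v$ and identify $G_v$ with the $n\times n$ grid.

\begin{claim}\label{line}
For each $x\in N(v)$, the set $T(x)=N(x)\cap V(G_v)$ is a line of $G_v$.
\end{claim}

\begin{proof}
Let $M=V(G_v)\setminus T(x)$. By Lemma~\ref{flats}(d) applied to $\{v,x\}$, the set $M$ contains an independent set of size $n-1$. It contains none of size $n$, since $G$ is reduced. For $u\in M$, the vertices $v,x$ are adjacent in $G_u\cong K_n\square K_n$. Therefore $T(x)$ meets the $(n-1)\times(n-1)$ subgrid $G_{\{u,v\}}$ in exactly a line of that subgrid.

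\textbf{Case 1.} $n\ge4$. Assume that $(i,i)\in M$ for all $i<n$. For $u=(i,i)$ the line in question avoids the other cells $(j,j)$ with $j<n$, so it comes from row $n$ or column $n$. Any two of these $n-1$ subgrids share a cell $(n,j)$ with $j<n$, so the choice is the same for all $i$. The subgrids cover $G_v$, so $T(x)$ is row $n$ or column $n$.

\textbf{Case 2.} $n=3$. The complement $P$ of $G_v$ is again isomorphic to $K_3\square K_3$, and $P[M]$ is nonempty, 2-regular and triangle-free. So $M$ meets each line of $P$ in zero or two vertices. It is thus a $2\times2$ subgrid of $P$ or the complement of an independent triple of $P$. In the first case some vertex $z$ has no $P$-neighbor in $M$, and $\{v,x,z\}$ dominates $G$, contrary to $k=4$. In the second case $T(x)$ is a triangle of $G_v$, which is a line.
\end{proof}

Fix a cell $(i,j)$ and an independent set $J$ of $n-1$ cells avoiding row $i$ and column $j$. The flat $G_J$ is a 4-cycle. It consists of $v$, the cell $(i,j)$, and those $x\in N(v)$ for which $T(x)$ is row $i$ or column $j$. So there are exactly two such vertices $x$, and they are nonadjacent. If they had the same line, then with two cells of that line they would induce $K_4-e$ in $G_u$, for any $u\in J$. This is impossible.

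Hence $N(v)$ consists of one vertex $x_i$ for each row $i$ and one vertex $y_j$ for each column $j$, and $x_iy_j\notin E(G)$. If $y_j$ and $y_l$ were distinct and nonadjacent, then $v,x_1,y_j,y_l$ would induce $K_{1,3}$ in $G_u$, where $u$ is a cell outside row 1 and columns $j,l$. So the vertices $y_j$ form a clique, and so do the vertices $x_i$. This is the graph $K_k\square K_k$.
\end{proof}

\subsection{$K_5$-free graphs}

\begin{lemma}\label{k5}
A rich $K_5$-free graph $G$ of rank at least 4 is square.
\end{lemma}

\begin{proof}
Suppose not. Passing to a flat, we may assume that the rank is 4. In this proof adjacency refers to the complement $H$ of $G$. For a vertex $x$, \textit{the link} $H^x=H[N_H(x)]$ is the complement of $G_x$. By Lemmas~\ref{nine} and~\ref{twelve}, each link is the complement of $K_3\square K_3$ or is $H_{12}$. Two disjoint edges of $C_4$ or of $K_{2,3}$ induce a 4-cycle, so both graphs have this property:
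\begin{itemize}
\item[(P)] if adjacent vertices each lie in exactly two triangles, then the edges opposite to them in their unshared triangles are disjoint and induce a 4-cycle.
\end{itemize}

As $G$ is not square, some link $H^w$ is $H_{12}$; label it as in the definition. The common neighbors of $w$ and $h_0$ form the set $A=\{1,2,4,5,7,8\}$, with mates $\{1,2\}$, $\{4,5\}$, $\{7,8\}$. So $w$ lies in three triangles of $H^{h_0}$. We use the notation of Section~\ref{s3} for $H^{h_0}$ with $v=w$. By Lemma~\ref{twelve}, the set $O=N_H(h_0)\setminus N_H[w]$ induces $K_{2,3}$, and each $a\in A$ marks exactly one of its edges. Let $p,q$ be its vertices of degree 3.

For $x\in O$ put $M(x)=N_H(x)\cap N_H(w)$, so that $M(x)\cap A=S(x)$. For $a\in A$, the triangle of $H^w$ through $a$ that avoids $h_0$ is $E_a+a$, where
$$E_a=\{a-1,h_2\}\ \text{ for }a\in\{1,4,7\},\qquad E_a=\{a+1,h_1\}\ \text{ for }a\in\{2,5,8\},$$
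with arithmetic modulo 9. We use three facts.
\begin{itemize}
\item[(i)] Every vertex $z$ of $H^w$ has a neighbor in $M(x)$, since $\{w,x,z\}$ does not dominate $G$.
\item[(ii)] The set $M(x)$ meets each $Q_i$, since otherwise $Q_i+x$ is a $K_5$ in $G$.
\item[(iii)] The edges between $O_a$ and $E_a$ form a perfect matching. Indeed, $a$ lies in exactly two triangles of $H^w$ and of $H^{h_0}$. So $w$ and $h_0$ each lie in exactly two triangles of $H^a$, and (P) applies there.
\end{itemize}

\begin{claim}\label{one}
Each $x\in O$ is adjacent to $h_1$ or $h_2$.
\end{claim}

\begin{proof}
Otherwise (i), applied to $z=0,3,6$, shows that $S(x)$ meets each of $\{8,1\}$, $\{2,4\}$, $\{5,7\}$. As $S(x)$ contains no mates, it is $\{1,4,7\}$ or $\{2,5,8\}$. Then $M(x)$ misses $Q_2$ or $Q_1$, contrary to (ii).
\end{proof}

\begin{claim}\label{both}
Each of $p,q$ is adjacent to both $h_1$ and $h_2$.
\end{claim}

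\begin{proof}
Suppose that $S(p)=\{1,4,7\}$. Then $h_2\in M(p)$ by (ii), so $0,3,6\notin M(p)$ by (iii). Now $h_1$ has no neighbor in $M(p)$, contrary to (i). Symmetrically, $S(p)\ne\{2,5,8\}$. Hence the triple $S(p)$ misses one of $\{8,1\}$, $\{2,4\}$, $\{5,7\}$ and contains another, say $\{z-1,z+1\}$. By (iii), each of $h_1,h_2$ lies in $M(p)$ exactly when $z$ does not. By Claim~\ref{one} both lie in $M(p)$. The same argument applies to $q$.
\end{proof}

The sets $S(r)$ with $r\in O\setminus\{p,q\}$ partition $A$ into three pairs. One of them is $S(r)=\{a,b\}$ with $a\in\{1,4,7\}$ and $b\in\{2,5,8\}$. The $a$-edge joins $r$ to $p$ or $q$, so Claim~\ref{both} and (iii) show that $r$ is not adjacent to $h_2$. Likewise, the $b$-edge shows that $r$ is not adjacent to $h_1$. This contradicts Claim~\ref{one}.
\end{proof}

\subsection{Proofs of Theorems~\ref{main} and~\ref{finite}}

Every counterexample has a critical subgraph. Let $G$ be critical of rank $k$. By Lemmas~\ref{rich} and~\ref{rook}, $k\ge3$ and $G$ is rich but not square.

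\begin{proof}[Proof of Theorem~\ref{main}]
It suffices to show that $G$ contains $K_5$, contains $K_{3,3}$, and has average degree greater than 6.

(a) The graph $G$ contains $K_5$, by Lemma~\ref{twelve} if $k=3$ and by Lemma~\ref{k5} if $k\ge4$.

(b) Some flat of rank 3 is not square. It contains $K_{3,3}$ by Lemma~\ref{k33}.

(c) For $k\ge4$ apply Lemma~\ref{count}. Let $k=3$. Then $n=|V(G)|\ge13$ by Lemma~\ref{twelve}. In the complement $H$, the degrees of the vertices of a triangle sum to at most $n+3$. Summing over all triangles gives
$$\frac12\sum_x\deg_H(x)^2\le\frac{n+3}6\sum_x\deg_H(x).$$
By the Cauchy--Schwarz inequality, $H$ has average degree at most $(n+3)/3$. So $G$ has average degree at least $(2n-6)/3>6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{finite}]
Take a flat $G_J$ of rank 2 with more than four vertices, and let $v\in J$. The flat $G_v$ is rich and not square, so it has more than $(k-1)^2$ vertices by Lemma~\ref{count}. Since $G$ is critical, $\theta(G_v)=k-1$. Therefore $\omega(G)\ge k=\alpha(G)$.
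\end{proof}

\section{Counterexamples}\label{sneg}

As in~\cite{AK26}, every edge of the complement of our graphs lies in exactly one triangle, and the guards win by staying on dominating triples. Here this is deduced from an incidence structure.

\subsection{A general construction}

By \textit{a plane} we mean a finite system of points and lines in which two distinct points lie on exactly one line, two distinct lines meet in exactly one point, and every line has at least two points. This includes projective planes and near-pencils.

Let $B$ be a graph with at least one vertex, each vertex $x$ being labelled by a point $p_x$ and a line $\ell_x$ of a plane, with $p_x\notin\ell_x$. Call the labelling \textit{exact} if, for every $x$,
\begin{itemize}
\item $y\mapsto p_y$ is a bijection from $N_B(x)$ to the points of $\ell_x$, and
\item $y\mapsto\ell_y$ is a bijection from $N_B(x)$ to the lines through $p_x$.
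\end{itemize}
Form $H(B)$ by adding the points of the plane to $B$ as new vertices and joining each $x\in V(B)$ to all points of $\ell_x$.

\begin{lemma}\label{plane}
If $B$ is triangle-free and exactly labelled, then the complement $G$ of $H(B)$ satisfies $\gamma(G)=\gi(G)=3$.
\end{lemma}

\begin{proof}
Adjacency refers to $H=H(B)$. The letters $x,y,z,m$ denote vertices of $B$, and $h,h'$ denote points. Call a set \textit{covered} if its vertices have a common neighbor. The dominating sets of $G$ are exactly the uncovered sets.

\begin{claim}\label{pairs}
Every pair is covered, and every edge lies in exactly one triangle.
\end{claim}

\begin{proof}
A pair $x,y$ is covered by a point of $\ell_x\cap\ell_y$. A pair $x,h$ is covered by a neighbor $y$ of $x$ whose line passes through $p_x$ and $h$. Any line contains a point of $\ell_x$, which is $p_y$ for some $y$, so it is the line of a neighbor of $y$. Thus pairs of points are covered.

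If $xy$ is an edge, then $p_x\in\ell_y\setminus\ell_x$, so the two lines have just one common point. There is no other common neighbor, as $B$ is triangle-free. If $xh$ is an edge, then $h\ne p_x$, so exactly one neighbor of $x$ has $h$ on its line.
\end{proof}

\begin{claim}\label{four}
If three of the triples in a 4-set are covered, then so is the fourth.
\end{claim}

\begin{proof}
If distinct $x,y$ have a common neighbor $m\in V(B)$, then $p_x\ne p_y$ and $\ell_m$ is the line $p_xp_y$. Hence $m$ is unique. Also $\ell_x\cap\ell_y=\{p_m\}$. The covered triples are therefore:
\begin{itemize}
\item three collinear points;
\item $\{x,h,h'\}$, where $p_x$ is on the line $hh'$;
\item $\{x,y,h\}$, where $x,y$ have a common neighbor $m\in V(B)$ with $h\in\ell_m$;
\item $\{x,y,z\}$, where $\ell_x,\ell_y,\ell_z$ have a common point.
\end{itemize}

\textbf{Case 1.} The 4-set has at most one vertex $x$ of $B$. Replace $x$, if present, by $p_x$. We get four points, possibly with a repetition. One of them, $e$, belongs to all three covered triples. Choose another that differs from $e$. The line through these two contains the remaining two, so the fourth triple is covered.

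\textbf{Case 2.} The 4-set lies in $B$. Use the same argument with points and lines interchanged; it is trivial if all four lines coincide.

\textbf{Case 3.} The set is $\{x,y,h,h'\}$. We may assume that $m$ covers $\{x,y,h\}$. If $\{x,y,h'\}$ is covered, then $m$ covers it by uniqueness. Otherwise $\{x,h,h'\}$ and $\{y,h,h'\}$ are covered, so $\ell_m=p_xp_y=hh'$. Either way $m$ covers the whole set.

\textbf{Case 4.} The set is $\{x,y,z,h\}$. We may assume that $m$ covers $\{x,y,h\}$ and $m'$ covers $\{x,z,h\}$. If $m=m'$, we are done. Otherwise $\ell_m\cap\ell_{m'}=\{p_x\}$, so $h=p_x$. The lines $\ell_y,\ell_z$ meet $\ell_x$ in the distinct points $p_m,p_{m'}$, so $\{x,y,z\}$ is uncovered. Hence some $m''$ covers $\{y,z,h\}$. We have $m''\ne m$, since $m'$ is the only common neighbor of $x,z$ in $B$. As before, this gives $h=p_y$, contrary to $p_x\ne p_y$.
\end{proof}

By Claim~\ref{pairs}, $\gamma(G)\ge3$ and triangles of $H$ are uncovered. Let $D=\{a,b,c\}$ be uncovered and $w\notin D$. It remains to find $u\in D$, not adjacent to $w$ in $H$, such that $D-u+w$ is uncovered.

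If $w$ has no neighbor in $D$, Claim~\ref{four} provides $u$. Suppose that $a$ is its only neighbor in $D$. If both $\{a,w,b\}$ and $\{a,w,c\}$ were covered, the unique common neighbor of $a$ and $w$ would cover $D$. So $u=b$ or $u=c$ works. Finally, suppose that $w$ is adjacent to $a$ and $b$, and hence not to $c$. A vertex $s$ covering $\{a,b,w\}$ would put the edge $sw$ in two triangles, so $u=c$ works.
\end{proof}

\subsection{A graph on 25 vertices}

\begin{proof}[Proof of Theorem~\ref{neg}(a)]
Take a grid with rows $a,b,c,d$ and columns $1,2,3,4$. Split its cells into eight pairs of \textit{partners}; the table gives the partner of each cell.
$$\begin{array}{c|cccc}
 &1&2&3&4\\ \hline
a&d2&b3&c4&b1\\
b&a4&c1&a2&d3\\
c&b2&d4&d1&a3\\
d&c3&a1&b4&c2
\end{array}$$
Partners lie in different rows and different columns. The partners of the cells of one row lie in four different columns. Any two rows together contain a pair of partners, and so do any two columns.

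Let the vertices of $H$ be the 4 rows, the 4 columns, the 16 cells and one more vertex $o$. Join every row to every column. Join each cell to its row, its column, its partner and $o$. Let $G$ be the complement of $H$.

Consider the near-pencil with points $o,1,2,3,4$ and lines $\lambda=\{1,2,3,4\}$ and $\{o,j\}$, $j\in\lambda$. The rows and cells induce a triangle-free subgraph $B$ of $H$. Label each row by $(o,\lambda)$. Label a cell in column $j$ whose partner is in column $i$ by $(i,\{o,j\})$.

The neighbors of a row in $B$ carry all four points of $\lambda$ and all four lines through $o$. The two neighbors in $B$ of a cell labelled $(i,\{o,j\})$ are labelled $(o,\lambda)$ and $(j,\{o,i\})$. So the labelling is exact, and $H=H(B)$. By Lemma~\ref{plane}, $\gamma(G)=\gi(G)=3$.

Suppose that $H$ is properly colored with red, blue and green, and that $o$ is red. No cell is red, and each cell forms a triangle with its row and column. So all rows are red or all columns are red. In the first case the columns are blue or green, and each cell has the other of these two colors from its column. Partners have different colors, so the four columns have pairwise different colors, which is impossible. The second case is the same with rows and columns interchanged. Thus $\theta(G)\ge4$.

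Finally, an independent set of $H$ cannot contain both a row and a column. If it contains $o$, it has no cells and so at most 5 vertices. Otherwise, suppose that it contains $s$ rows or $s$ columns. It has at most one cell from each pair of partners, and none from the at least $\binom s2$ pairs within these rows or columns. Its size is at most $s+8-\binom s2\le9$. Hence $G$ is $K_{10}$-free.
\end{proof}

\subsection{Unbounded clique covering number}

\begin{proof}[Proof of Theorem~\ref{neg}(b)]
Since $B$ is a subgraph of $H(B)$, it suffices by Lemma~\ref{plane} to find exactly labelled triangle-free graphs of arbitrarily large chromatic number.

Let $q$ be an odd prime. Take the projective plane over $\mathbb F_q$ with the polarity $p\mapsto p^\perp$ given by the dot product. There are $q+1$ \textit{absolute} points, those with $p\in p^\perp$. If $p$ is not absolute, then $p^\perp$ contains zero or two absolute points. Let $P$ be the orthogonality graph on the $q^2$ nonabsolute points, a subgraph of the Erd\H{o}s--R\'enyi polarity graph.

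We recall the standard eigenvalue bound for $P$. The orthogonality matrix of all points is symmetric, and its square is $qI$ plus the all-ones matrix. So it has the eigenvalue $q+1$ on constant vectors and $\pm\sqrt q$ on their orthogonal complement. For an independent set $S$ of $P$ this gives
$$0\ge\frac{(q+1)|S|^2}{q^2+q+1}-\sqrt q\,|S|.$$
Thus $|S|\le\sqrt q\,(q+1)$, and $\chi(P)\to\infty$ as $q\to\infty$. The triangles of $P$ are edge-disjoint. Selecting one edge from each splits $P$ into two triangle-free spanning subgraphs. One of them, $B_0$, has $\chi(B_0)\ge\sqrt{\chi(P)}$.

Next we build an exactly labelled graph $B_1$ containing $P$. Its vertices are the triples $(p,\ell,\pi)$, labelled $(p,\ell)$, where $p\notin\ell$ and $\pi$ is a permutation of $\ell$ without fixed points. Consider an unordered pair of labels $(p,\ell)$, $(p',\ell')$ with $p\in\ell'$ and $p'\in\ell$. Let $h$ be the common point of $\ell$ and $\ell'$; it differs from $p$ and $p'$. The sets
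$$\{(p,\ell,\pi):\pi(h)=p'\}\quad\text{and}\quad\{(p',\ell',\pi'):\pi'(h)=p\}$$
have the same size. Join them by a perfect matching, and do so for every such pair of labels. Then $(p,\ell,\pi)$ has one neighbor for each $h\in\ell$, with point $\pi(h)$ and line $ph$. So the labelling is exact, whichever matchings are used.

For nonabsolute $p$, let $\pi_p$ swap the absolute points of $p^\perp$, if any, and send each other $h\in p^\perp$ to the point $p^\perp\cap h^\perp$. This is an involution without fixed points. If $pp'\in E(P)$ and $h=p^\perp\cap p'^\perp$, then $\pi_p(h)=p'$ and $\pi_{p'}(h)=p$. Different edges of $P$ correspond to different matchings. We can therefore choose the matchings so that $p\mapsto(p,p^\perp,\pi_p)$ embeds $P$, and with it $B_0$, in $B_1$.

It remains to remove the triangles. Let $E=E(B_1)\setminus E(B_0)$. The vertices of $B$ are the pairs $(x,C)$ with $x\in V(B_1)$ and $C\subseteq E$, labelled like $x$. For an edge $e=xy$ of $B_1$, join $(x,C)$ to $(y,C)$ if $e\in E(B_0)$, and to $(y,C\mathbin{\triangle}\{e\})$ otherwise. The projection to $B_1$ is bijective on each neighborhood, so the labelling remains exact. A triangle of $B$ would project to a triangle with no edge in $E$, that is, to a triangle of $B_0$. Hence $B$ is triangle-free. It contains a copy of $B_0$, so $\chi(B)\to\infty$ as $q\to\infty$.
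\end{proof}

\end{document}
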